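\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\po}{\partial\Omega}
\newcommand{\oO}{\overline\Omega}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Robin harmonic measure and the Poincar\'e inequality]
{Robin Harmonic Measure and the Poincar\'e Inequality on Rough Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded domains whose Robin harmonic measure is quantitatively mutually absolutely continuous with respect to surface measure at small scales, uniformly in the Robin parameter. When the boundary is Ahlfors regular of codimension one, this happens if and only if the domain has uniformly positive volume density and supports a scale invariant $L^2$ Poincar\'e inequality. It even suffices that the Robin harmonic measure of one elliptic operator be doubling at small scales. For boundary measures of mixed dimension larger than $n-2$, the same domains are characterized by quantitative absolute continuity together with a qualitative condition on the trace.

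In particular, neither the corkscrew condition nor the Harnack chain condition of earlier work is necessary. At large scales we find the sharp rate of degeneracy in this class of domains, which is a stretched exponential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

For the Dirichlet problem, the relation between the geometry of a domain and the quantitative behavior of its harmonic measure is known in both directions. Consider a corkscrew domain in $\R^n$ with $(n-1)$-Ahlfors regular boundary. Its harmonic measure is doubling exactly when the domain is semi-uniform \cite{AH,Az}. It is $A_\infty$ exactly when, in addition, the boundary is uniformly rectifiable \cite{Az}. The weak $A_\infty$ property is equivalent to uniform rectifiability together with the weak local John condition \cite{AHMMT}.

For the Robin problem
\begin{equation}\label{e:robin}
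\begin{cases}
-\diver (A\nabla u)=0 &\text{in }\Omega,\\
\frac1a A\nabla u\cdot\nu+u=f &\text{on }\po,
\end{cases}
\end{equation}
only sufficient conditions seem to be known. David, Decio, Engelstein, Mayboroda and Michetti \cite{DDEMM} considered one-sided NTA domains, that is, domains with interior corkscrews and Harnack chains, with a doubling boundary measure $\sigma$ of dimension larger than $n-2$. They proved that the Robin harmonic measure is mutually absolutely continuous with respect to $\sigma$, and that its density is comparable to a constant on every surface ball $\Delta$ of radius $r$, away from the pole, for which $ar^{2-n}\sigma(\Delta)\le1$. Their constants do not depend on $a$. They left open whether the corkscrew condition can be weakened, and suggested that Harnack chains might be replaced by a weaker form of connectivity. The question is raised again in \cite{DDEFMM}.

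This paper identifies the exact geometric condition behind their estimate. It is a Poincar\'e inequality at all scales, together with a lower bound on the volume of the domain in balls. In codimension one we obtain a dichotomy for arbitrary bounded domains: either the estimate of \cite{DDEMM} holds for every elliptic operator, or no elliptic operator has a Robin harmonic measure that is uniformly doubling at small scales.

\subsection{Geometric assumptions}
Throughout, $\Omega\subset\R^n$, $n\ge2$, is bounded, open and connected, and $\sigma$ is a finite nonzero Borel measure on $\po$. We write $D=\diam\Omega$, $\delta(X)=\dist(X,\po)$ and $\Delta(x,r)=B(x,r)\cap\po$, and we set
\[
f_{x,r}=\fint_{\Omega\cap B(x,r)}f,\qquad
e_f(x,r)=\Big(r^{2-n}\int_{\Omega\cap B(x,r)}|\nabla f|^2\Big)^{1/2}.
\]

\begin{definition}\label{d:PI}
We call $\Omega$ a \textbf{PI domain} if there are $C_P,K\ge1$ such that, for $x\in\oO$ and $0<r\le D$,
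\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $|\Omega\cap B(x,r)|\ge C_P^{-1}r^n$;
\item\label{P2} $\fint_{\Omega\cap B(x,r)}|f-f_{x,r}|\le C_P\,e_f(x,Kr)$ for all $f\in C_c^\infty(\R^n)$.
\end{enumerate}
\end{definition}

The following conditions on the measure are those of \cite{DDEMM}.

\begin{definition}\label{d:mixed}
The measure $\sigma$ is of \textbf{mixed dimension} if its support is $\po$ and there are $d>n-2$ and $C_\sigma\ge1$ such that, for $x\in\po$ and $0<s\le r\le D$,
\begin{equation}\label{e:mixed}
\sigma(B(x,2r))\le C_\sigma\sigma(B(x,r)),\qquad
\sigma(B(x,s))\le C_\sigma(s/r)^d\sigma(B(x,r)).
\end{equation}
A special case is that of an \textbf{$(n-1)$-Ahlfors regular} measure, for which $\sigma(B(x,r))$ is comparable to $r^{n-1}$ in the same range.
\end{definition}

One-sided NTA domains are PI domains. So are, more generally, the domains with the \textbf{local John condition} of \cite{HMT}. This condition asks for a constant $J$ and, for each $x\in\po$ and $r\le D$, a point $X_{x,r}\in\Omega\cap B(x,r)$ with $\delta(X_{x,r})\ge r/J$, to which every $y\in\Delta(x,r)$ is joined by a curve $\gamma$ of length at most $Jr$ with $\delta(\gamma(t))\ge t/J$. Here $t$ is arclength from $y$. We check this implication, and the claims in the next two examples, in Section \ref{s:main}.

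\begin{example}[PI domains without corkscrews or Harnack chains]\label{ex:holes}
For $j\ge0$, tile the shell $[-2^{-j},2^{-j}]^n\sm(-2^{-j-1},2^{-j-1})^n$ by dyadic cubes $Q$ of side $\ell(Q)=4^{-j-1}$. Let $H_Q$ be the closed ball of radius $\ell(Q)/4$ concentric with $Q$, and set
\[
\Omega=(-1,1)^n\sm\Big(\{0\}\cup\bigcup_QH_Q\Big),\qquad
\sigma=\mathcal H^{n-1}|_{\partial(-1,1)^n}+\sum_Q\ell(Q)\,\mathcal H^{n-1}|_{\partial H_Q}.
\]
Then $\Omega$ is a PI domain and $\sigma$ is of mixed dimension, while the corkscrew and Harnack chain conditions both fail near $0$. If we make holes only in the cubes that touch $\{X_n=0\}$, we get a PI domain without Harnack chains for which $\mathcal H^{n-1}|_{\po}$ is Ahlfors regular.
\end{example}

\begin{example}[A John domain that is not PI]\label{ex:cusp}
Remove the cusp $\{X_1\ge0,\ |X_2|\le X_1^2\}$ from the unit disk. The result is a John domain with $1$-Ahlfors regular boundary, and it satisfies the corkscrew and weak local John conditions. It does not satisfy \ref{P2}.
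\end{example}

\subsection{The Robin elliptic measure of an arbitrary domain}
An elliptic matrix is a measurable real matrix $A$, not necessarily symmetric, with $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A|\le\lambda^{-1}$ for some $\lambda>0$. As in \cite{DDEMM}, we test \eqref{e:robin} against $C_c^\infty(\R^n)$. A general domain has no trace operator, so we follow the method of Maz'ya \cite{Maz} (see also \cite{Da,AtE}) and look for solutions in the completion of the test functions.

Functions on $\oO$ are identified when they agree almost everywhere for $dx|_\Omega+\sigma$, and ``a.e.\ on $\oO$'' refers to this measure. Let $V$ be the space of functions $u$ on $\oO$, with $u|_\Omega\in W^{1,2}_{loc}(\Omega)$, for which there are $f_j\in C_c^\infty(\R^n)$ such that
\[
f_j\to u\ \text{ in $L^2_{loc}(\Omega)$ and in $L^2(\sigma)$},\qquad
\nabla f_j\to\nabla u\ \text{ in }L^2(\Omega).
\]
For $a>0$, a solution of \eqref{e:robin} is a function $u\in V$ with
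\begin{equation}\label{e:weak}
b_a(u,\varphi):=\int_\Omega A\nabla u\cdot\nabla\varphi+a\int u\varphi\,d\sigma=a\int f\varphi\,d\sigma
\quad\text{for all }\varphi\in V.
\end{equation}
Uniqueness requires that $\one_\Omega\notin V$, since this function would solve the problem with $f=0$. Nothing else is needed.

\begin{theorem}[Absolute continuity on arbitrary domains]\label{t:qual}
Assume that $\one_\Omega\notin V$. Then \eqref{e:weak} has a unique solution $u$ for each $f\in L^2(\sigma)$, and there are probability measures $\omega_a^X\ll\sigma$ such that $u(X)=\int f\,d\omega_a^X$ for $X\in\Omega$. Moreover, $\sigma\ll\omega_a^X$ if and only if every element of $V$ that vanishes in $\Omega$ also vanishes $\sigma$-a.e.
\end{theorem}

This statement is elementary. The last condition is the uniqueness of the trace, versions of which are studied in \cite{AW,AtE,Sa}. The assumption $\one_\Omega\notin V$ holds automatically in the three theorems below. In the setting of \cite{DDEMM}, the space $V$ is $W^{1,2}(\Omega)$ with its usual trace \cite[Theorem 2.1]{DDEMM}, so $\omega_a^X$ is the Robin harmonic measure of that paper.

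\subsection{Characterization of quantitative absolute continuity}
Given $C_0\ge2$, consider all choices of
\begin{equation}\label{e:range}
\begin{gathered}
a>0,\quad x\in\po,\quad 0<r\le D,\quad X\in\Omega\sm B(x,C_0r)\\
\text{such that}\quad ar^{2-n}\sigma(B(x,r))\le1,
\end{gathered}
\end{equation}
and write $\Delta=\Delta(x,r)$. We say that \eqref{AC} holds for $A$ if, for some $C_0$ and throughout \eqref{e:range},
\begin{equation}\tag{AC}\label{AC}
C_0^{-1}\frac{\sigma(E)}{\sigma(\Delta)}\,\omega_a^X(\Delta)\le\omega_a^X(E)\le
C_0\frac{\sigma(E)}{\sigma(\Delta)}\,\omega_a^X(\Delta)
\quad\text{for Borel }E\subset\Delta.
\end{equation}
This is the conclusion of \cite[Theorem 1.3]{DDEMM}. We also need a qualitative condition, which says that $\sigma$ detects the whole boundary:
\begin{equation}\tag{Z}\label{Z}
\text{every $u\in V$ that vanishes $\sigma$-a.e.\ belongs to $W_0^{1,2}(\Omega)$.}
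\end{equation}

\begin{theorem}[Characterization in mixed dimension]\label{t:mixed}
Let $\Omega$ be any bounded domain and let $\sigma$ be of mixed dimension. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Omega$ is a PI domain.
\item \eqref{Z} holds, and \eqref{AC} holds for every elliptic matrix.
\item \eqref{Z} holds, and \eqref{AC} holds for one elliptic matrix.
\end{enumerate}
The constants $(C_P,K)$ and $C_0$ can be bounded in terms of each other and of $n,\lambda,d,C_\sigma$.
\end{theorem}

In codimension one we can drop \eqref{Z}. We can also replace \eqref{AC} with the much weaker requirement that, for some $C_0$ and throughout \eqref{e:range},
\begin{equation}\tag{Db}\label{Db}
\omega_a^X(\Delta(x,r))\le C_0\,\omega_a^X(\Delta(x,r/2)).
\end{equation}

\begin{theorem}[Characterization in codimension one]\label{t:codim}
Let $\Omega$ be any bounded domain and let $\sigma$ be $(n-1)$-Ahlfors regular. The following are equivalent, with the same kind of control on the constants.
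\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Omega$ is a PI domain.
\item \eqref{AC} holds for every elliptic matrix.
\item \eqref{Db} holds for one elliptic matrix.
\end{enumerate}
\end{theorem}

Thus, in codimension one, a doubling or $A_\infty$ estimate in the range \eqref{e:range} improves to a two-sided bound on the density, and passes from one operator to all others.

The sufficiency of the PI condition is part of an estimate at all scales, in which $\sigma$ need not be doubling or have full support.

\begin{theorem}[Quantitative absolute continuity at all scales]\label{t:all}
Let $\Omega$ be a PI domain, and assume that $\sup_{y,s}s^{-d}\sigma(B(y,s))<\infty$ for some $d>n-2$. For $a>0$, $x\in\oO$ and $0<r\le D$, set
\begin{equation}\label{e:M}
M=M(x,r)=ar^{2-n}\sup\big\{(r/s)^d\sigma(B(y,s)):B(y,s)\subset B(x,20Kr)\big\}.
\end{equation}
If $x\in\po$, $\Delta=\Delta(x,r)$ has positive measure, $E\subset\Delta$ is Borel and $X\in\Omega\sm B(x,3r)$, then
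\begin{equation}\label{e:all}
\Lambda^{-1}\frac{\sigma(E)}{\sigma(\Delta)}\le\frac{\omega_a^X(E)}{\omega_a^X(\Delta)}\le\Lambda\frac{\sigma(E)}{\sigma(\Delta)},
\qquad\Lambda=e^{C(1+\sqrt M)},
\end{equation}
where $C$ depends only on $n,\lambda,d,C_P,K$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item One cannot replace $\sqrt M$ by $o(\sqrt M)$ as $M\to\infty$, even for the fixed pair $(\Omega,\sigma)$ of Example \ref{ex:holes}.
\item If $\Omega$ satisfies the local John condition, then \eqref{e:all} holds with $\Lambda=C(1+M)^C$ for $X\in\Omega\sm B(x,Cr)$, where $C$ may also depend on $J$.
\end{enumerate}
\end{theorem}

When $\sigma$ is of mixed dimension, $M$ is comparable to $ar^{2-n}\sigma(\Delta)$ by \eqref{e:mixed}. So Theorem \ref{t:all} contains Theorems 1.3 and 1.4 of \cite{DDEMM}. A variable Robin coefficient can be absorbed into $\sigma$.

We add some comments on the hypotheses. First, the converse statements use the uniformity in $a$ in \eqref{e:range}, and we claim no converse for a single value of $a$. Second, outside the Ahlfors regular case of codimension one, we neither remove \eqref{Z} nor decide whether \eqref{Db} suffices. Third, both $V$ and \ref{P2} are defined with functions that are smooth in $\R^n$, so the two sides of a slit share their boundary values. Finally, by Example \ref{ex:cusp}, the weak local John condition does not imply \eqref{AC}, or even \eqref{Db}. This does not rule out the localized variants envisaged in \cite{DDEMM}.

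\subsection{Outline of the paper and comparison with other work}
Section \ref{s:prelim} contains the functional analysis and the Sobolev-type inequalities. It includes a criterion that reduces \ref{P2} to an estimate at boundary points.

In Section \ref{s:harnack} we prove a Harnack inequality up to the boundary in PI domains. The method is Moser's \cite{Mo}, which is well known to require only doubling and a Poincar\'e inequality; the point here is the dependence on $a\sigma$. The passage from a Harnack inequality to absolute continuity is that of \cite{DDEMM}, where the idea is credited to J.~Pipher.

The closest later results all assume that $\Omega$ is one-sided NTA. Wang, Yang and Yang \cite{WYY} and Mayboroda and Pacati \cite{MP} treat a Robin coefficient in $L^q$ of a $d$-Ahlfors regular measure. For $q>d/(d+2-n)$, H\"older's inequality places such coefficients within the scope of Theorem \ref{t:all}. For $n\ge3$, the paper \cite{DDEFMM} compares the Robin and Dirichlet Green functions, which in one-sided NTA domains says more at large scales than Theorem \ref{t:all}(b). Global positivity of Robin solutions in other rough domains, including some cusps, is studied in \cite{BBC,BGN}.

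Section \ref{s:converse} proves the converse and is the main new part. Its statement is related to the theorem of Grigor'yan and Saloff-Coste \cite{Gr,SC} that the parabolic Harnack inequality implies volume doubling and the Poincar\'e inequality; see \cite{GH} for elliptic versions. In Theorem \ref{t:codim}, however, we start from no Harnack inequality, no volume bound and no capacity bound. We move the pole toward the boundary one scale at a time, in the spirit of the chain constructions of \cite{Az,AHMMT}. Since Harnack chains need not exist, we increase $a$ at each step and use a flux identity to find the next pole.

The main theorems and the examples are proved in Section \ref{s:main}.

\section{Functional Analytic Preliminaries and Sobolev Inequalities}\label{s:prelim}

We write $\lesssim$ and $\simeq$ for inequalities whose constants depend only on $n$, $\lambda$ and the constants in the hypotheses in force. They never depend on $a$ or $D$. A cut-off is a Lipschitz function with values in $[0,1]$. We often rescale a radius $r$ to $1$. This replaces $a\sigma$ by the image of $r^{2-n}a\sigma$ and preserves $e_f$ and $M$.

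\subsection{Solutions and potentials}\label{ss:sol}
Lipschitz functions belong to $V$, by mollification. If $u\in V$ and $F$ is Lipschitz and piecewise $C^1$, then $F(u)\in V$. Indeed, $F(f_j)\to F(u)$ in $L^2_{loc}(\Omega)$ and $L^2(\sigma)$, the gradients converge weakly in $L^2(\Omega)$, and Mazur's lemma applies. By polarization, the bounded elements of $V$ form an algebra.

Assume in this subsection that $\one_\Omega\notin V$, and set $\|u\|_V^2=\int_\Omega|\nabla u|^2+\int u^2d\sigma$. This norm controls $\|u\|_{L^2(B)}$ for each ball $B\subset\subset\Omega$. Otherwise there would be $u_j$ with $\|u_j\|_V\to0$ and $\|u_j\|_{L^2(B)}=1$. Since $\Omega$ is connected, a subsequence would tend to a nonzero constant in $L^2_{loc}(\Omega)$, which gives $\one_\Omega\in V$. So $V$ is a Hilbert space, $b_a$ is bounded and coercive on it, and the Lax--Milgram theorem applies. Testing with $w^+$ gives the \emph{comparison principle}: if $b_a(w,\varphi)\le0$ for all $\varphi\ge0$ in $V$, or if $b_a(\varphi,w)\le0$ for all such $\varphi$, then $w\le0$.

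Let $u_E^a$ be the solution of \eqref{e:weak} with $f=\one_E$. Then $0\le u_E^a\le1$ and $u^a_{\po}=1$. A \textbf{source} is a bounded Borel function $h\ge0$ that vanishes outside a compact subset of $\Omega$ and has $\int h>0$. Its \textbf{potential} $g_h^a\in V$ is defined by
\[
b_a(\varphi,g_h^a)=\int_\Omega h\varphi\quad\text{for all }\varphi\in V.
\]
By comparison, $g_h^a$ is nonnegative, nondecreasing in $h$ and nonincreasing in $a$. By the interior De Giorgi--Nash--Moser theory \cite[Chapter 4]{HL}, $u_E^a$ and $g_h^a$ are continuous in $\Omega$, and $g_h^a>0$ there. Testing with $(g_h^a-\max_{\supp h}g_h^a)^+$ shows that $g_h^a$ is bounded. Computing $b_a(u_E^a,g_h^a)$ in two ways gives
\begin{equation}\label{e:dual}
\int_\Omega h\,u_E^a=a\int_Eg_h^a\,d\sigma.
\end{equation}

\begin{lemma}\label{l:basic}
\textup{(a)} If $p\ge2$ and $a\le a'\le pa$, then $u_E^{a'}\ge p^{-1}(u_E^a)^p$.

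\textup{(b)} Let $w$ be $u_E^a$ or $g_h^a$, let $\varepsilon>0$, and set $v=\log(w+\varepsilon)$. For every ball $B(y,s)\subset\R^n$,
\begin{equation}\label{e:log}
e_v(y,s)^2\lesssim1+as^{2-n}\sigma(B(y,2s)).
\end{equation}
\end{lemma}

\begin{proof}
For (a), let $u=u_E^a$ and let $\varphi\ge0$ be a bounded element of $V$. By ellipticity,
\[
b_{a'}(u^p/p,\varphi)\le b_a(u,u^{p-1}\varphi)=a\int_Eu^{p-1}\varphi\,d\sigma\le b_{a'}(u_E^{a'},\varphi).
\]
Now take $\varphi=(u^p/p-u_E^{a'})^+$.

For (b), test the equation of $w$ with $\eta^2/(w+\varepsilon)$, where $\eta$ is a standard cut-off between $B(y,s)$ and $B(y,2s)$. The right-hand side of the equation is nonnegative, so
\[
\lambda\int_\Omega\eta^2|\nabla v|^2\le2\lambda^{-1}\int_\Omega\eta|\nabla\eta||\nabla v|+a\int\eta^2d\sigma.
\]
Young's inequality gives \eqref{e:log}.
\end{proof}

We shall use Moser's iteration twice, in the following form. Let $w\ge0$ be a bounded element of $V$ and let $\kappa\in\R$. Suppose that
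\begin{equation}\label{e:sub}
\int_\Omega A\nabla\varphi\cdot\nabla w\le\kappa\int\varphi w\,d\sigma
\end{equation}
for all bounded $\varphi\ge0$ in $V$ that vanish outside a ball $B$. For $p\ge1$ and a cut-off $\eta$ supported in $B$, the choice $\varphi=\eta^2w^{2p-1}$ yields
\begin{equation}\label{e:cacc}
\frac\lambda4\int_\Omega|\nabla(\eta w^p)|^2\le C\int_\Omega w^{2p}|\nabla\eta|^2+p\kappa\int(\eta w^p)^2d\sigma,
\end{equation}
with $C=C(\lambda)$. Now let $B=B(x,2)$ and $q=2n/(n-1)$. If for some fixed $N$ one can deduce that
\begin{equation}\label{e:step}
\|\eta w^p\|_{L^q(\Omega)}^2\lesssim p^N(1+\|\nabla\eta\|_\infty)^2\int_{\Omega\cap\supp\eta}w^{2p}
\end{equation}
for all such $p$ and $\eta$, then for every $\beta>0$
\begin{equation}\label{e:moser}
\sup_{\Omega\cap B(x,1)}w\le C_\beta\Big(\int_{\Omega\cap B(x,2)}w^\beta\Big)^{1/\beta}.
\end{equation}
One iterates \eqref{e:step} with $p=(q/2)^j$ on concentric balls, and then lowers the exponent from $2$ to $\beta$ by absorption, as in the proof of \cite[Theorem 4.1]{HL}. This uses no property of $\Omega$.

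\subsection{Sobolev and trace inequalities in PI domains}
In a PI domain, \ref{P1} and \ref{P2} remain true for $r\le4D$ with a larger constant. By \ref{P2} with $r=2D$, the approximations $f_j$ of $u\in V$ converge in $L^1(\Omega)$. Hence \ref{P2} holds for all $u\in V$. The next lemma is the usual telescoping argument; compare \cite{HK}.

\begin{lemma}\label{l:trace}
Let $\Omega$ be a PI domain, $x\in\oO$, $0<r\le2D$, $s_k=2^{1-k}r$ and $u\in V$. For $y\in\oO\cap B(x,r)$ and $j\ge0$,
\begin{equation}\label{e:tele}
|u_{y,s_j}-u_{x,r}|\lesssim\sum_{k=0}^je_u(y,Ks_k).
\end{equation}
Let $\mu\ll dx|_\Omega+\sigma$ be a measure on $\oO\cap B(x,r)$ with $\mu(B(z,s))\le(s/r)^d$ for all balls, and let $q\ge2$ satisfy $\theta:=\frac dq-\frac{n-2}2>0$. Then
\begin{align}
\|e_u(\cdot,Ks_k)\|_{L^q(\mu)}&\lesssim2^{-k\theta}e_u(x,3Kr),\label{e:avg}\\
\|u-u_{x,r}\|_{L^q(\mu)}&\lesssim e_u(x,3Kr).\label{e:trace}
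\end{align}
\end{lemma}

\begin{proof}
Since $B(x,r)\subset B(y,s_0)$, \eqref{e:tele} follows from \ref{P1} and \ref{P2}. Let $I=\int_{\Omega\cap B(x,3Kr)}|\nabla u|^2$ and $t=Ks_k$. By Fubini's theorem,
\[
\int e_u(y,t)^qd\mu(y)\le t^{\frac{(2-n)q}2}I^{\frac q2-1}\int\!\!\int_{\Omega\cap B(y,t)}|\nabla u|^2\,dx\,d\mu(y)
\le t^{\frac{(2-n)q}2}(t/r)^dI^{\frac q2}.
\]
This is \eqref{e:avg}. For smooth $u$, let $j\to\infty$ in \eqref{e:tele} and sum \eqref{e:avg} over $k$ to get \eqref{e:trace}. Fatou's lemma extends it to $V$.
\end{proof}

If $\sigma$ is of mixed dimension, $x\in\po$ and $r\le D$, then \eqref{e:mixed} shows that the growth condition on $\mu$ is satisfied by
\begin{equation}\label{e:mu}
\mu=c\,\sigma(\Delta(x,r))^{-1}\sigma|_{\Delta(x,r)}
\end{equation}
for a small constant $c$.

\subsection{Inequalities that need no connectivity}
Inequality \eqref{e:mazya} below is due to Maz'ya \cite{Maz}. We also use the following theorem of Maz'ya and of Meyers and Ziemer \cite{Maz,MZ}: if a measure $\mu$ on $\R^n$ satisfies $\mu(B(z,s))\le s^{n-1}$ for all balls, then
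\begin{equation}\label{e:MZ}
\int|\psi|\,d\mu\le C_n\int_{\R^n}|\nabla\psi|
\quad\text{for compactly supported Lipschitz }\psi.
\end{equation}

\begin{lemma}\label{l:fried}
Let $\Omega$ be any bounded domain, $y\in\po$ and $0<r\le D/3$.

\textup{(a)} If $\sigma$ is of mixed dimension and $v\in W_0^{1,2}(\Omega)$, then
\[
r^{-n}\int_{\Omega\cap B(y,r)}|v|\lesssim e_v(y,3r).
\]

\textup{(b)} If $\sigma$ is $(n-1)$-Ahlfors regular and $v\in V$, then
\begin{align}
\|v\|_{L^{n/(n-1)}(\Omega)}&\lesssim\int_\Omega|\nabla v|+\int|v|\,d\sigma,\label{e:mazya}\\
r^{-n}\int_{\Omega\cap B(y,r)}|v|&\lesssim e_v(y,3r)+\fint_{\Delta(y,3r)}|v|\,d\sigma.\label{e:fried}
\end{align}
\end{lemma}

\begin{proof}
In (a) we may take $v\in C_c^\infty(\Omega)$. The proof of \eqref{e:trace} works for $\R^n$ in place of $\Omega$, with $K=1$. Apply it with $q=2$ and the measure \eqref{e:mu} on $\Delta(y,r)$. As $v=0$ on $\po$, the mean of $v$ over $B(y,r)$ is at most $Ce_v(y,3r)$ in absolute value. The classical Poincar\'e inequality finishes the proof.

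In (b) we may take $v\in C_c^\infty(\R^n)$, by Fatou's lemma. Let
\[
v_\varepsilon=v\min\{1,\varepsilon^{-1}\dist(\cdot,\R^n\sm\Omega)\}.
\]
Cover $\{\delta<\varepsilon\}$ by balls $B(z_i,2\varepsilon)$, where the $z_i\in\po$ are $\varepsilon$-separated. Since $\varepsilon^{-1}|B(z_i,2\varepsilon)|\lesssim\sigma(B(z_i,\varepsilon/2))$ and $v$ is uniformly continuous, we have for every $R>0$
\begin{equation}\label{e:layer}
\limsup_{\varepsilon\to0}\int_{B(y,2R)}|\nabla v_\varepsilon|\le\int_{\Omega\cap B(y,2R)}|\nabla v|+C\int_{\Delta(y,3R)}|v|\,d\sigma.
\end{equation}
Taking $R=D$ and applying the $L^1$ Sobolev inequality to $v_\varepsilon$ gives \eqref{e:mazya}.

Next let $m$ be the mean of $v_\varepsilon$ over $B(y,2r)$, and let $\eta$ be a standard cut-off between $B(y,r)$ and $B(y,2r)$. Since $v_\varepsilon=0$ on $\po$, \eqref{e:MZ} and the $L^1$ Poincar\'e inequality give
\[
|m|r^{n-1}\lesssim\int|\eta(v_\varepsilon-m)|\,d\sigma\lesssim\int_{B(y,2r)}|\nabla v_\varepsilon|.
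\]
Hence $\int_{B(y,r)}|v_\varepsilon|\lesssim r\int_{B(y,2r)}|\nabla v_\varepsilon|$. Now \eqref{e:fried} follows from \eqref{e:layer} and the Cauchy--Schwarz inequality.
\end{proof}

In particular $\one_\Omega\notin V$ when $\sigma$ is $(n-1)$-Ahlfors regular. The same is true under \eqref{Z}, because $1\notin W^{1,2}_0(\Omega)$.

\subsection{A boundary criterion for the Poincar\'e inequality}

\begin{lemma}\label{l:criterion}
Suppose that there are $c\in(0,1)$ and $C,K'\ge1$ such that the following holds for $x\in\po$ and $0<r\le cD$. First, $|\Omega\cap B(x,r)|\ge cr^n$. Second, for each $f\in C_c^\infty(\R^n)$ there is $t\in\R$ with
\begin{equation}\label{e:crit}
|f(y)-t|\le C\sum_{k\ge0}e_f(y,2^{-k}K'r)\quad\text{for every }y\in\Delta(x,r).
\end{equation}
Then $\Omega$ is a PI domain, with constants that depend only on $n,c,C,K'$.
\end{lemma}

\begin{proof}
Fix such a ball $B=B(x,r)$ and set $t_k=2^{-k}K'r$. Let $Y,Y'\in\Omega\cap B$ and let $I$ be the segment $[Y,Y']$. If $I$ meets $\po$, apply \eqref{e:crit} at the first and last points of $I\cap\po$. In all cases
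\begin{equation}\label{e:segment}
|f(Y)-f(Y')|\le\int_{I\cap\Omega}|\nabla f|\,d\mathcal H^1
+2C\sum_{k\ge0}\Big(t_k^{2-n}\int_{\Omega\cap\{\dist(\cdot,I)<t_k\}}|\nabla f|^2\Big)^{1/2}.
\end{equation}
We average the right-hand side over $B\times B$. As in the classical proof of the Poincar\'e inequality, the first term contributes at most $Cr^{1-n}\int_{\Omega\cap B}|\nabla f|\lesssim e_f(x,r)$.

For the other terms, fix $P\in\R^n$ and $Y\in B$. The points $Y'\in B$ with $\dist(P,I)<t_k$ lie in the cone from $Y$ over $B(P,t_k)$, so they fill a proportion at most $C(t_k/|Y-P|)^{n-1}$ of $B$. Averaging in $Y$, we see that $\dist(P,I)<t_k$ for a proportion at most $C(t_k/r)^{n-1}$ of the pairs. By the Cauchy--Schwarz inequality and Fubini's theorem, the $k$th term has average at most $C(t_k/r)^{1/2}e_f(x,2K'r)$. This is summable in $k$. Together with the volume bound, it proves \ref{P2} for $B$.

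Now let $x\in\Omega$ and $r\le cD/2$, and let $\hat x$ be a nearest point of $\po$. Either $B(x,r/2)\subset\Omega$ or $B(\hat x,r/2)\subset B(x,r)$, which gives \ref{P1}. Either $B(x,r)\subset\Omega$ or $B(x,r)\subset B(\hat x,2r)$, which gives \ref{P2}.

Finally let $r>cD/2$. Then \ref{P1} follows by monotonicity. For \ref{P2}, cover $\oO$ by boundedly many balls of radius $cD/8$ centered in $\oO$. By the previous case, the means of $f$ on two intersecting balls differ by at most $Ce_f(x,2D)$. As $\oO$ is connected, any two balls are linked by a chain of intersecting ones, and \ref{P2} follows.
\end{proof}

\section{A Harnack Inequality at the Boundary in PI Domains}\label{s:harnack}

In this section $\Omega$ and $\sigma$ are as in Theorem \ref{t:all}. Apply \eqref{e:trace} with $r=2D$, $q=2$ and $\mu$ a small multiple of $\sigma$. It shows that
\begin{equation}\label{e:unique}
\text{if $u\in V$ equals a constant in $\Omega$, it equals that constant $\sigma$-a.e.}
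\end{equation}
In particular $\one_\Omega\notin V$, and Subsection \ref{ss:sol} applies.

\begin{theorem}\label{t:harnack}
Let $x\in\oO$ and $0<r\le D$, let $h$ be a source that vanishes on $B(x,2r)$, and set $g=g_h^a$. With $M$ as in \eqref{e:M},
\[
\esssup_{\oO\cap B(x,r)}g\le e^{C(1+\sqrt M)}\essinf_{\oO\cap B(x,r)}g.
\]
\end{theorem}

\begin{proof}
Let $v=\log(g+\varepsilon)$. It is enough to prove, uniformly in $\varepsilon>0$, that
\begin{equation}\label{e:osc}
|v-v_{x,r}|\lesssim1+\sqrt M\quad\text{a.e.\ on }\oO\cap B(x,r).
\end{equation}

\smallskip\noindent\textbf{Small scales.} Assume that $M\le1$. We normalize $r=1$ and $a=1$, so that $\sigma(B(y,s))\le s^d$ for all balls contained in $B(x,20K)$.

Apply Lemma \ref{l:trace} to $v$ on $B(x,2)$. By \eqref{e:log}, each term in \eqref{e:tele} is bounded, and so is $e_v(x,6K)$. Thus for $y\in\Omega\cap B(x,2)$ and $j\ge0$,
\[
|v(y)-v_{x,2}|\le Cj+C\sum_{k\ge j}e_v(y,Ks_k).
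\]
By \eqref{e:avg} for Lebesgue measure, with $q=2$ and $\theta=1$, the last sum has $L^2$ norm at most $C2^{-j}$. Hence $|v-v_{x,2}|\le C(j+1)$ outside a set of measure $C4^{-j}$. It follows that, for some $\beta\simeq1$,
\begin{equation}\label{e:JN}
\int_{\Omega\cap B(x,2)}e^{\beta|v-v_{x,2}|}\lesssim1.
\end{equation}

Both $w=e^v$ and $w=e^{-v}$ satisfy \eqref{e:sub} in $B(x,2)$ with $\kappa=1$. This is clear for $e^v$. For $w=e^{-v}$, test the equation of $g$ with $\varphi w^2$ to get
\[
\int_\Omega A\nabla\varphi\cdot\nabla w=\int\varphi w^2g\,d\sigma-2\int_\Omega\varphi w^3A\nabla g\cdot\nabla g\le\int\varphi w\,d\sigma.
\]
Let $\psi=\eta w^p$ be as in \eqref{e:cacc}, and let $0<s\le1$. Cover $\oO\cap B(x,2)$ by balls $B(y_i,s)$ with $s$-separated centers in that set. On each of them apply \eqref{e:trace} with $q=2$ and $\mu=s^{-d}\sigma|_{B(y_i,s)}$, and then sum over $i$. We get
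\[
\int\psi^2d\sigma\lesssim s^{d+2-n}\int_\Omega|\nabla\psi|^2+s^{d-n}\int_\Omega\psi^2.
\]
Choose $s^{d+2-n}=c/p$ with $c$ small. The gradient term can then be absorbed in \eqref{e:cacc}, and
\[
\int_\Omega|\nabla\psi|^2\lesssim p^N(1+\|\nabla\eta\|_\infty)^2\int_{\Omega\cap\supp\eta}w^{2p}
\]
for some $N=N(n,d)$. Also $\|\psi\|_{L^q(\Omega)}\lesssim\|\nabla\psi\|_{L^2(\Omega)}+\|\psi\|_{L^2(\Omega)}$ for $q=2n/(n-1)$, by \eqref{e:trace} for Lebesgue measure. This proves \eqref{e:step}.

Now \eqref{e:moser} for $e^{\pm v}$, together with \eqref{e:JN}, gives $|v-v_{x,2}|\le C$ in $\Omega\cap B(x,1)$. The same bound holds $\sigma$-a.e.\ on $\Delta(x,1)$, by \eqref{e:unique} applied to $\eta(|v-v_{x,2}|-C)^+$ for cut-offs $\eta$ supported in $B(x,1)$. This proves \eqref{e:osc}.

\smallskip\noindent\textbf{Large scales.} Assume that $M>1$. Let $y\in\oO\cap B(x,r)$ and $s_k=2^{1-k}r$. For $s\le r/2$ we have $B(y,2s)\subset B(x,2r)$ and
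\begin{equation}\label{e:Mscale}
M(y,s)\le(s/r)^{d+2-n}M.
\end{equation}
Let $j\ge2$ be the first integer with $(s_j/r)^{d+2-n}M\le1$, so that $j\lesssim1+\log M$. By the first case, $|v-v_{y,s_j}|\lesssim1$ a.e.\ on $\oO\cap B(y,s_j)$. By \eqref{e:tele} and \eqref{e:log},
\[
|v_{y,s_j}-v_{x,r}|\lesssim\sum_{k=0}^j\big(1+2^{-k(d+2-n)}M\big)^{1/2}\lesssim j+\sqrt M\lesssim\sqrt M.
\]
Finitely many balls $B(y,s_j)$ cover $\oO\cap B(x,r)$, and \eqref{e:osc} follows.
\end{proof}

\section{From the Robin Harmonic Measure to the Poincar\'e Inequality}\label{s:converse}

Recall that $\omega_a^X(E)=u_E^a(X)$. This section proves the following converse.

\begin{theorem}\label{t:converse}
Let $\Omega$ be a bounded domain and $A$ an elliptic matrix. Assume one of the following.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item\label{I} $\sigma$ is of mixed dimension, and \eqref{Z} and \eqref{AC} hold.
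\item\label{II} $\sigma$ is $(n-1)$-Ahlfors regular, and \eqref{Db} holds.
\end{enumerate}
Then $\Omega$ is a PI domain, with constants that depend only on $n$, $\lambda$, $C_0$ and the constants of $\sigma$.
\end{theorem}

We shall verify the criterion of Lemma \ref{l:criterion}. Given $f$ and a boundary point $y$, we build sources at geometrically decreasing distances from $y$. From one source to the next, our upper bound for $f$ grows by at most a multiple of $e_f$ at that scale.

After increasing $C_0$, we have \eqref{Db} in both cases. Let $K_1=100C_0$, and let $L$ be the first power of $2$ with $L\ge10K_1$. For $x\in\po$ and $0<\rho\le D/K_1$, define
\[
a(x,\rho)=\inf\Big\{\frac{s^{n-2}}{\sigma(B(y,s))}:y\in\Delta(x,K_1\rho),\ 0<s\le K_1\rho\Big\}.
\]
By \eqref{e:mixed},
\begin{equation}\label{e:critical}
a(x,\rho)\simeq\frac{\rho^{n-2}}{\sigma(B(x,\rho))}.
\end{equation}
When $a=a(x,\rho)$, every ball in the infimum satisfies the smallness condition in \eqref{e:range}. So the hypotheses apply to these balls, and the right-hand side of \eqref{e:log} is bounded when $y\in\Delta(x,K_1\rho)$ and $2s\le K_1\rho$.

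The two cases are treated differently only in the first lemma, which bounds a potential inside $\Omega$ by its boundary values.

\begin{lemma}[Upper bound for potentials]\label{l:upper}
Let $x\in\po$, $K_1\rho\le D$ and $a=a(x,\rho)$. Let $h$ be a source that vanishes on $B(x,K_1\rho)$, and set $g=g_h^a$ and $m=\fint_{\Delta(x,\rho/L)}g\,d\sigma$. Then $m>0$,
\begin{equation}\label{e:means}
\fint_{\Delta(x,20\rho)}g\,d\sigma\lesssim m\lesssim\rho^{2-n}\int h,
\end{equation}
and $g\lesssim m$ a.e.\ on $\oO\cap B(x,\rho)$.
\end{lemma}

\begin{proof}
Call $m_1$ the first average in \eqref{e:means}. To get $m_1\lesssim m$, iterate \eqref{Db}, integrate against $h(X)\,dX$, and use \eqref{e:dual}. The second inequality follows from \eqref{e:critical}, since $a\int g\,d\sigma=\int h$.

We claim that $g\lesssim m_1$ in $\Omega\cap B(x,\rho)$. Let $Y\in\Omega\cap B(x,2\rho)$, set $t=\delta(Y)$, and let $y\in\po$ be nearest to $Y$. Then $B(Y,t)\subset B(y,2t)$ and $B(y,7t)\subset B(x,18\rho)$. In particular $g$ is a positive solution of the adjoint equation in $B(Y,t)$.

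\smallskip\noindent\textbf{Case \ref{I}.} By \eqref{AC} and \eqref{e:dual}, $g\le C_0m_1$ $\sigma$-a.e.\ on $\Delta(x,20\rho)$. So
\[
v=\log^+\frac{g+\varepsilon}{C_0m_1+\varepsilon}
\]
vanishes $\sigma$-a.e.\ there. By \eqref{Z}, its product with a cut-off between $B(y,6t)$ and $B(y,7t)$ lies in $W_0^{1,2}(\Omega)$. Lemma \ref{l:fried}(a) and \eqref{e:log} give
\[
\fint_{B(Y,t/2)}v\lesssim e_v(y,6t)\lesssim1.
\]
Thus $g\lesssim m_1+\varepsilon$ at some point of $B(Y,t/2)$, and hence at $Y$ by the interior Harnack inequality. Let $\varepsilon\to0$.

\smallskip\noindent\textbf{Case \ref{II}.} Let $m_Y=\fint_{\Delta(y,6t)}g\,d\sigma$ and $v=\log^+\frac{g+\varepsilon}{m_Y+\varepsilon}$. Then $\fint_{\Delta(y,6t)}v\,d\sigma\le1$. The previous argument, with \eqref{e:fried} in place of Lemma \ref{l:fried}(a), gives
\[
g(Y)\lesssim m_Y\lesssim\int_{\Delta(x,20\rho)}|Y-z|^{1-n}g(z)\,d\sigma(z).
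\]
Integrating in $Y$, we obtain
\begin{equation}\label{e:L1}
\rho^{-n}\int_{\Omega\cap B(x,2\rho)}g\lesssim m_1.
\end{equation}
We now run Moser's iteration with Maz'ya's inequality, as Daners does in \cite{Da}. Rescale to $\rho=1$, keeping the Ahlfors regularity constant, so that $a\simeq1$. The function $g$ satisfies \eqref{e:sub} in $B(x,2)$ with $\kappa=-a$. For $\psi=\eta g^p$, \eqref{e:cacc} gives
\[
\int_\Omega|\nabla\psi|^2+\int\psi^2d\sigma\lesssim\int_\Omega g^{2p}|\nabla\eta|^2.
\]
Together with \eqref{e:mazya} applied to $\psi^2$, this proves \eqref{e:step}. The claim follows from \eqref{e:moser} with $\beta=1$ and \eqref{e:L1}.

\smallskip
In both cases $S:=\sup_{\Omega\cap B(x,\rho)}g\lesssim m$, and $m>0$ because $g>0$ in $\Omega$. Finally, if $\eta$ is a cut-off supported in $B(x,\rho)$, then $\eta(g-S)^+$ vanishes in $\Omega$. Testing with it gives $\int\eta(g-S)^+g\,d\sigma=0$. So $g\le S$ holds $\sigma$-a.e.\ on $\Delta(x,\rho)$ too.
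\end{proof}

Let $c_0,c_1>0$ be the constants chosen in the next lemma. With $a=a(x,\rho)$ and $u=u^a_{\Delta(x,\rho/L)}$, we say that a source $h$ is \textbf{adapted to $(x,\rho)$} if
\begin{equation}\label{e:adapted}
\begin{gathered}
h=0\ \text{ outside }\ \{X\in\Omega:\rho/2\le|X-x|<\rho,\ u(X)\ge c_0\},\\
h\le\rho^{-2},\qquad\int h\ge c_1\rho^{n-2},\qquad g_h^a\le1.
\end{gathered}
\end{equation}
The next lemma produces an adapted source from any distant one. The constants $c_0$ and $c_1$ do not depend on the size of the distant source or of its potential. This is why there will be no loss when we iterate.

\begin{lemma}[Construction of a new source]\label{l:new}
There are $c_0,c_1\simeq1$ with the following property. Let $x,\rho,g,m$ be as in Lemma \ref{l:upper}, and let $\varphi$ be a cut-off such that
\begin{equation}\label{e:phi}
e_\varphi(x,\rho)\le c_0\qquad\text{and}\qquad\fint_{\Delta(x,\rho/L)}\varphi g\,d\sigma\le\frac m2.
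\end{equation}
Then there is a source $h'$ adapted to $(x,\rho)$ that vanishes on $\{\varphi=1\}$ and satisfies $\int h'\ge2c_1\rho^{n-2}$.
\end{lemma}

\begin{proof}
Normalize $\rho=1$ and $m=1$. Write $a=a(x,1)$, $\Delta'=\Delta(x,1/L)$ and $u=u^a_{\Delta'}$, so that $a\sigma(\Delta')\simeq1$. No implicit constant below depends on $c_0$. Let
\[
U=\{X\in\Omega:1/2\le|X-x|<1,\ u(X)\ge c_0,\ \varphi(X)<1\},
\]
and take a compact set $F\subset U$, possibly empty, with $|U\sm F|\le c_0^2$. By the Lax--Milgram theorem there is $w\in V$ such that
\[
b_a(\psi,w)=\int_F(1-w)\psi\quad\text{for all }\psi\in V.
\]
Testing with $w^-$ and $(w-1)^+$ gives $0\le w\le1$. Set $h'=(1-w)\one_F$, whose potential is $w$. All the required properties are clear, except for the lower bound on
\begin{equation}\label{e:mass}
\mathfrak m:=\int h'=\int h'w+\int h'(1-w)=b_a(w,w)+\int_F(1-w)^2.
\end{equation}

Let $\eta$ be a cut-off between $B(x,1/2)$ and $B(x,1)$ with $|\nabla\eta|\le2$, and set
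\[
\chi=\eta(1-\varphi)(1-w).
\]
We have $b_a(u,\chi g)=a\int_{\Delta'}\chi g\,d\sigma$. We also have $b_a(\chi u,g)=0$, because the source of $g$ vanishes on $B(x,1)$. Subtracting gives the flux identity
\begin{equation}\label{e:flux}
a\int_{\Delta'}\chi g\,d\sigma=\int_\Omega\big(g\,A\nabla u\cdot\nabla\chi-u\,A\nabla\chi\cdot\nabla g\big).
\end{equation}

We first bound the left-hand side from below. By Lemma \ref{l:upper}, $g\lesssim1$ a.e.\ on $\oO\cap B(x,1)$. On $\Delta'$ we have $\chi\ge1-\varphi-w$, and $\fint_{\Delta'}w\,d\sigma\lesssim\sqrt{\mathfrak m}$ by \eqref{e:mass}. With \eqref{e:phi} this gives
\[
a\int_{\Delta'}\chi g\,d\sigma\ge a\sigma(\Delta')\Big(\frac12-C\sqrt{\mathfrak m}\Big).
\]

For the right-hand side, note that $u>0$ in $\Omega$, by \eqref{e:dual}, $m>0$ and the interior Harnack inequality. Apply \eqref{e:log} to $u$ with $\varepsilon\to0$, and to $g$ with $\varepsilon=1$. It shows that $\nabla u/u$ and $\nabla g$ are bounded in $L^2(\Omega\cap B(x,1))$. Hence the right-hand side of \eqref{e:flux} is at most $C\|u\nabla\chi\|_{L^2(\Omega)}$. Writing $\mathcal R=\Omega\cap B(x,1)\sm B(x,1/2)$, we have
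\[
\|u\nabla\chi\|_{L^2(\Omega)}\le2\|u(1-\varphi)(1-w)\|_{L^2(\mathcal R)}+e_\varphi(x,1)+\|\nabla w\|_{L^2(\Omega)}.
\]
The function in the first norm is at most $1-w$ on $F$, at most $1$ on $U\sm F$, and at most $c_0$ on $\mathcal R\sm U$. By \eqref{e:mass} and \eqref{e:phi}, the whole expression is at most $C(\sqrt{\mathfrak m}+c_0)$.

The two bounds give $1\le C_1(\sqrt{\mathfrak m}+c_0)$, with $C_1\ge1$ independent of $c_0$. Choose $c_0=1/(2C_1)$ and $c_1=c_0^2/2$. Then $\mathfrak m\ge2c_1$.
\end{proof}

Since \ref{P2} is local, we also need to cut potentials off far from their source at a small cost.

\begin{lemma}[Localization]\label{l:tail}
For each $\tau\in(0,1)$ there is $N\ge4K_1$, depending only on $\tau$ and the constants of Theorem \ref{t:converse}, with the following property. Let $N\rho\le D$, let $h$ be adapted to $(x,\rho)$, let $a'\ge a(x,\rho)$, and set $g=g_h^{a'}$. Then there is a cut-off $\zeta$, equal to $1$ on $B(x,\rho)$ and to $0$ outside $B(x,N\rho)$, such that
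\[
\int_{\Omega\cap\{g>\tau\}}|\nabla\zeta|^2\le\tau^4\rho^{n-2}.
\]
\end{lemma}

\begin{proof}
If $n=2$, the logarithmic cut-off has energy $2\pi/\log N$, and we take $N$ large.

Let $n\ge3$, and let $R_0\ge4K_1$ be large. Take $N=CR_0$, with $C$ so large that $\sigma(B(x,R_0\rho))<\sigma(B(x,N\rho))$ by \eqref{e:mixed}. Then there is $z\in\po$ with $R:=|z-x|\in[R_0\rho,N\rho)$. Let
\[
\Sigma=\{Y:R/2\le|Y-x|\le R\},\qquad s=\frac R{10K_1}.
\]
It suffices to show that $g\le\tau$ on $\Omega\cap\Sigma$, since we can then let $\zeta$ vary only on $\Sigma$.

Let $y\in\po$ satisfy $\dist(y,\Sigma)<s$. Then $h=0$ on $B(y,K_1s)$. By \eqref{e:critical} and \eqref{e:mixed},
\[
a(y,s)\lesssim R_0^{-(d+2-n)}a(x,\rho),
\]
so $a(y,s)\le a'$ if $R_0$ is large. Monotonicity in $a$ and Lemma \ref{l:upper} give
\[
g\le g_h^{a(y,s)}\lesssim s^{2-n}\int h\lesssim R_0^{2-n}\quad\text{in }\Omega\cap B(y,s).
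\]
This covers all $Y\in\Omega\cap\Sigma$ with $\delta(Y)<s$.

If $Y\in\Omega\cap\Sigma$ and $\delta(Y)\ge s$, join $Y$ to $z$ by a path in $\Sigma$ of length at most $4R$, and stop at the first point where $\delta=s/2$. The balls of radius $s/2$ centered on this part of the path lie in $\Omega$ and miss the support of $h$. Boundedly many applications of the interior Harnack inequality give $g(Y)\lesssim R_0^{2-n}$. Now choose $R_0$ large.
\end{proof}

\begin{lemma}[Passing to the next scale]\label{l:descent}
There are constants $K_2\ge4K_1$ and $C_2$ with the following property. Let $K_2\rho\le D$, $f\in C_c^\infty(\R^n)$ and $t\in\R$. Suppose that some source $h$ adapted to $(x,\rho)$ vanishes on $\{f>t\}$. Then, for every $y\in\Delta(x,\rho/L)$ and every $T>C_2e_f(x,K_2\rho)$, some source adapted to $(y,\rho/L)$ vanishes on $\{f>t+T\}$.
\end{lemma}

\begin{proof}
Normalize $\rho=1$. Set $\rho'=1/L$, $a=a(x,1)$ and $a'=a(y,\rho')$. By the definition of these numbers and \eqref{e:critical}, $a\le a'\le pa$ for a constant $p\ge2$. Let $g=g_h^{a'}$. Then
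\begin{equation}\label{e:gbounds}
g\le g_h^a\le1,\qquad\lambda\int_\Omega|\nabla g|^2\le\int hg\lesssim1.
\end{equation}
Since $B(y,K_1\rho')\subset B(x,1/2)$, Lemmas \ref{l:upper} and \ref{l:new} apply to $g$ at $(y,\rho')$. Write $\Delta''=\Delta(y,\rho'/L)$ and $m=\fint_{\Delta''}g\,d\sigma$. By \eqref{e:dual}, Lemma \ref{l:basic}(a) and \eqref{e:adapted},
\[
a'\int_{\Delta(y,20\rho')}g\,d\sigma\ge\int h\,u^{a'}_{\Delta(x,\rho')}\ge p^{-1}c_0^pc_1.
\]
So \eqref{e:means} and \eqref{e:critical} give $m\ge c_2$ for a constant $c_2>0$.

Let $\tau$ be a small constant, let $N$ and $\zeta$ come from Lemma \ref{l:tail}, and take $K_2=N$. Set $\varphi=\min\{1,(f-t)^+/T\}$. If $C_2$ is large in terms of $\tau$ and $N$, then
\[
\|\nabla\varphi\|_{L^2(\Omega\cap B(x,N))}\le\tau^2.
\]
Test the equation of $g$ with $\zeta\varphi(g-\tau)^+$. The right-hand side vanishes, because $\varphi h=0$. Dropping the nonnegative term in which the gradient falls on $(g-\tau)^+$, we find
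\[
a'\int\zeta\varphi(g-\tau)^+g\,d\sigma\le\lambda^{-1}\int_\Omega(g-\tau)^+|\nabla(\zeta\varphi)||\nabla g|\lesssim\tau^2,
\]
by \eqref{e:gbounds} and Lemma \ref{l:tail}. The implicit constant does not depend on $\tau$. Since $\zeta=1$ on $\Delta''$ and $a'\sigma(\Delta'')\simeq1$,
\[
\fint_{\Delta''}\varphi g\,d\sigma\le\tau+\Big(\fint_{\Delta''}\varphi\,[(g-\tau)^+]^2d\sigma\Big)^{1/2}\lesssim\tau.
\]
Also $e_\varphi(y,\rho')\lesssim\tau^2$. Fix $\tau$ so small, in terms of $c_0$ and $c_2$, that \eqref{e:phi} holds at $(y,\rho')$. Lemma \ref{l:new} gives an adapted source that vanishes on $\{\varphi=1\}$, and this set contains $\{f>t+T\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
Let $x\in\po$ and $K_2\rho\le D$. Since $K_2\ge4K_1$, the open set $\Omega\sm\overline B(x,K_1\rho)$ is not empty, so it carries a source. Apply Lemma \ref{l:new} to its potential with $\varphi=0$. We get a source $h$ adapted to $(x,\rho)$ with $\int h\ge2c_1\rho^{n-2}$. As $h\le\rho^{-2}$,
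\[
|\Omega\cap B(x,\rho)|\ge2c_1\rho^n.
\]

Let $f\in C_c^\infty(\R^n)$, and let $t$ be a median of $f$ for the measure $h\,dx$. Then $h\one_{\{f\le t\}}$ and $h\one_{\{f\ge t\}}$ are both adapted to $(x,\rho)$. Fix $y\in\Delta(x,\rho/L)$ and $\varepsilon>0$. Starting from $h\one_{\{f\le t\}}$, apply Lemma \ref{l:descent} at $(x,\rho)$, then at $(y,\rho/L)$, at $(y,\rho/L^2)$, and so on, always with $y$ as the new center. For each $j\ge1$ we get a source adapted to $(y,\rho/L^j)$, and hence a point $X_j\in B(y,\rho/L^j)$, with
\[
f(X_j)\le t+\varepsilon+C_2e_f(x,K_2\rho)+C_2\sum_{k\ge1}e_f(y,K_2\rho/L^k).
\]
By continuity, $f(y)$ satisfies the same bound. The same argument for $-f$, starting from $h\one_{\{f\ge t\}}$, bounds $f(y)$ from below. Now $e_f(x,K_2\rho)\lesssim e_f(y,2K_2\rho)$ and $L$ is a power of $2$. So \eqref{e:crit} holds with $r=\rho/L$ and $K'=2K_2L$, and Lemma \ref{l:criterion} applies.
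\end{proof}

\section{Absolute Continuity of the Robin Harmonic Measure}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:qual}]
Existence and uniqueness were shown in Subsection \ref{ss:sol}. By interior estimates and comparison, $f\mapsto u(X)$ is a bounded positive functional on $L^2(\sigma)$ that sends $1$ to $1$. So it is given by a probability measure $\omega_a^X\ll\sigma$.

Suppose that $\omega_a^X(E)=0$. By the interior Harnack inequality, $u_E^a=0$ in $\Omega$. Then \eqref{e:weak} reads $\int u_E^a\varphi\,d\sigma=\int_E\varphi\,d\sigma$ for all $\varphi\in C_c^\infty(\R^n)$, so $u_E^a=\one_E$ $\sigma$-a.e. Under the condition in the theorem, this forces $\sigma(E)=0$.

Conversely, let $w\in V$ vanish in $\Omega$. Then $|w|$ solves \eqref{e:weak} with data $|w|$, so $\int|w|\,d\omega_a^X=0$. If $\sigma\ll\omega_a^X$, then $w=0$ $\sigma$-a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}, except for \textup{(a)}]
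By \eqref{e:unique} and Theorem \ref{t:qual}, $\omega_a^X(\Delta)>0$. Let $h$ be the normalized indicator of a small ball around $X$. By Theorem \ref{t:harnack} and \eqref{e:dual}, the measure $E\mapsto\int h\,u_E^a$ satisfies \eqref{e:all}. Shrink the ball and use the continuity of $u_E^a$ to get \eqref{e:all} for $\omega_a^X$.

Now assume the local John condition. We first check that it implies the PI condition. The points $X_{x,r}$ give the volume bound in Lemma \ref{l:criterion}. Let $y\in\Delta(x,r)$, let $\gamma$ be the corresponding curve, of length $\ell\simeq r$, and set
\[
t_i=\Big(1-\frac1{4J}\Big)^i\ell,\qquad B_i=B\Big(\gamma(t_i),\frac{t_i}{4J}\Big),\qquad i\ge0.
\]
Then $B_{i+1}\subset2B_i$ and $4B_i\subset\Omega\cap B(y,2t_i)$. By the classical Poincar\'e inequality, the means of $f$ on $B_i$ and $B_{i+1}$ differ by at most $Ce_f(y,2t_i)$. Likewise, the mean on $B_0$ differs by at most $Ce_f(y,2\ell)$ from the mean $t$ of $f$ on $B(X_{x,r},\delta(X_{x,r}))$. Summing gives \eqref{e:crit}.

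For (b), let $g=g_h^a$ with $h=0$ on $B(x,4Jr)$, and let $s=\frac r2(1+M)^{-1/(d+2-n)}$. By \eqref{e:Mscale} and Theorem \ref{t:harnack}, $g$ is comparable to a constant a.e.\ on $\oO\cap B(y,s)$. This ball contains some $B_i$ with $i\lesssim1+\log(1+M)$. The interior Harnack inequality along $B_0,\dots,B_i$ shows that this constant is within a factor $C(1+M)^C$ of $g(X_{x,r})$. As $X_{x,r}$ does not depend on $y$, we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:mixed} and \ref{t:codim}]
In both theorems, (ii) clearly implies (iii), and (iii) implies (i) by Theorem \ref{t:converse}. Assume (i). By \eqref{e:mixed}, Theorem \ref{t:all} applies, and $M\lesssim1$ in the range \eqref{e:range}. This gives \eqref{AC}.

It remains to check \eqref{Z}. Let $u\in V$ vanish $\sigma$-a.e., and let $y\in\po$ and $s\le D$. By \eqref{e:trace} for the measure \eqref{e:mu}, $|u_{y,s}|\lesssim e_u(y,3Ks)$. By \eqref{e:trace} for Lebesgue measure, it follows that
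\[
\int_{\Omega\cap B(y,s)}u^2\lesssim s^2\int_{\Omega\cap B(y,3Ks)}|\nabla u|^2.
\]
Summing over an $s/2$-net of $\po$, we get
\[
s^{-2}\int_{\Omega\cap\{\delta<s/2\}}u^2\lesssim\int_{\Omega\cap\{\delta<3Ks\}}|\nabla u|^2\longrightarrow0\quad\text{as }s\to0.
\]
Hence the compactly supported functions $u\min\{1,(4\delta/s-1)^+\}$ converge to $u$ in $W^{1,2}(\Omega)$.
\end{proof}

\begin{proof}[Verification of the examples]
In Example \ref{ex:cusp}, fix $K$ and take $x=(t,t^2)$ and $r=4t^2$ with $t$ small. The ball $B(x,r)$ meets $\Omega$ on both sides of the cusp, and $|X_2|>t^2/2$ on $\Omega\cap B(x,Kr)$. A smooth function equal to the sign of $X_2$ on that set violates \ref{P2}.

In Example \ref{ex:holes}, $\ell(Q)\simeq|x|^2$ for $x\in Q$. If $r\le c|x|^2$ with $c$ small, then $B(x,r)$ meets either at most one hole or only faces of the large cube, and \ref{P1} and \ref{P2} are classical. If $r\ge c|x|^2$, the cubes that meet $B(x,r)$ have side at most $Cr$, and \ref{P1} is clear. For \ref{P2} we fill the holes, as in homogenization theory \cite{CS}. Let $\tilde f\in W^{1,2}((-1,1)^n)$ be obtained from $f$ by harmonic replacement in each hole. The Dirichlet principle and Sobolev extension from an annulus give
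\[
\int_{H_Q}|\nabla\tilde f|^2\lesssim\int_{Q\sm H_Q}|\nabla f|^2.
\]
The Poincar\'e inequality for $\tilde f$ on the convex set $B(x,r)\cap(-1,1)^n$ now gives \ref{P2}. This argument applies to both domains in the example.

In the first domain $\sigma(\partial H_Q)\simeq|Q|$, and therefore
\begin{equation}\label{e:sigmaex}
\sigma(B(x,r))\simeq r^{n-1}\max\{r,|x|^2\}\quad\text{for }x\in\po,\ r\le D.
\end{equation}
So \eqref{e:mixed} holds with $d=n-1$. Since $\delta(X)\lesssim|X|^2$, there are no corkscrews at $0$. Moreover, points of $B(0,r)$ with $\delta\simeq r^2$ and mutual distance comparable to $r$ cannot be joined by a Harnack chain of fewer than $c/r$ balls, whereas the Harnack chain condition allows only $C\log(1/r)$.

In the second domain, $\mathcal H^{n-1}(\partial H_Q)$ is comparable to the area of the face of $Q$ on $\{X_n=0\}$, which gives Ahlfors regularity. A Harnack chain of bounded length between $(0,\dots,0,\pm r)$ would cross $\{X_n=0\}$ at a point $P$ with $r\lesssim\delta(P)\lesssim|P|^2\lesssim r^2$. This is impossible for small $r$.
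\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}\textup{(a)}]
In the first domain of Example \ref{ex:holes}, take $x=0$, $r$ small and $a=r^{-4}$. By \eqref{e:sigmaex}, $M\simeq r^{-2}$. Let $g=g_h^a$, where $h=0$ on $B(0,2r)$. If $Q$ meets $B(0,r)$, then $\ell(Q)\lesssim r^2$, and the Friedrichs inequality on $Q\sm H_Q$ gives, for $\psi\in V$,
\[
\int_{Q\sm H_Q}\psi^2\lesssim r^4\Big(\int_{Q\sm H_Q}|\nabla\psi|^2+a\int_{\partial H_Q}\psi^2d\sigma\Big).
\]
Sum over $Q$ and use \eqref{e:cacc} with $p=1$ and $\kappa=-a$. For every cut-off $\eta$ supported in $B(0,r)$ we get
\begin{equation}\label{e:agmon}
r^{-4}\int_\Omega(\eta g)^2+a\int(\eta g)^2d\sigma\lesssim\int_\Omega g^2|\nabla\eta|^2.
\end{equation}
Thus $I(t)=\int_{\Omega\cap B(0,t)}g^2$ satisfies $I(t)\le\frac12I(t+Cr^2)$ whenever $t+Cr^2<r$. Iterating, $I(r/4)\lesssim e^{-c/r}I(r/2)$. By \eqref{e:agmon} again,
\[
\int_{\Delta(0,r/8)}g^2d\sigma\lesssim r^2I(r/4)\lesssim e^{-c/r}I(r/2).
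\]

Each point of $\Omega\cap B(0,r/2)$ lies in a ball $B(y,Cr^2)\subset B(0,r)$ with $y\in\po$. By \eqref{e:sigmaex}, this ball has $\sigma$-measure comparable to $r^{2n}$, and $M(y,Cr^2)\simeq1$. Theorem \ref{t:harnack} gives
\[
g\lesssim r^{-2n}\int_{\Delta(0,r)}g\,d\sigma\quad\text{in }\Omega\cap B(0,r/2).
\]
Combine the last two estimates with the Cauchy--Schwarz inequality, and absorb the powers of $r$ in the exponential. By \eqref{e:dual}, for $X\in\Omega\sm B(0,3r)$,
\[
\omega_a^X(\Delta(0,r/8))\le Ce^{-c\sqrt M}\,\omega_a^X(\Delta(0,r)).
\]
On the other hand $\sigma(\Delta(0,r/8))\simeq\sigma(\Delta(0,r))$. So any $\Lambda$ for which \eqref{e:all} holds is at least $c\,e^{c\sqrt M}$, and $M\to\infty$ as $r\to0$.
\end{proof}

\begin{thebibliography}{DDEFMM25}

\bibitem[AH08]{AH} H. Aikawa and K. Hirata. {\it Doubling conditions for harmonic measure in John domains.} Ann. Inst. Fourier 58 (2008), 429--445.

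\bibitem[AtE11]{AtE} W. Arendt and A. F. M. ter Elst. {\it The Dirichlet-to-Neumann operator on rough domains.} J. Differential Equations 251 (2011), 2100--2124.

\bibitem[AW03]{AW} W. Arendt and M. Warma. {\it The Laplacian with Robin boundary conditions on arbitrary domains.} Potential Anal. 19 (2003), 341--363.

\bibitem[Azz21]{Az} J. Azzam. {\it Semi-uniform domains and the $A_\infty$ property for harmonic measure.} Int. Math. Res. Not. (2021), no. 9, 6717--6771.

\bibitem[AHMMT20]{AHMMT} J. Azzam, S. Hofmann, J. M. Martell, M. Mourgoglou and X. Tolsa. {\it Harmonic measure and quantitative connectivity: geometric characterization of the $L^p$-solvability of the Dirichlet problem.} Invent. Math. 222 (2020), 881--993.

\bibitem[BBC08]{BBC} R. Bass, K. Burdzy and Z.-Q. Chen. {\it On the Robin problem in fractal domains.} Proc. Lond. Math. Soc. (3) 96 (2008), 273--311.

\bibitem[BGN22]{BGN} D. Bucur, A. Giacomini and M. Nahon. {\it Boundary behavior of Robin problems in non-smooth domains.} arXiv:2206.09771.

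\bibitem[CS79]{CS} D. Cioranescu and J. Saint Jean Paulin. {\it Homogenization in open sets with holes.} J. Math. Anal. Appl. 71 (1979), 590--607.

\bibitem[Dan00]{Da} D. Daners. {\it Robin boundary value problems on arbitrary domains.} Trans. Amer. Math. Soc. 352 (2000), 4207--4236.

\bibitem[DDEFMM25]{DDEFMM} G. David, S. Decio, M. Engelstein, M. Filoche, S. Mayboroda and M. Michetti. {\it Robin Green function estimates and a model of mammalian lungs.} arXiv:2507.13168.

\bibitem[DDEMM24]{DDEMM} G. David, S. Decio, M. Engelstein, S. Mayboroda and M. Michetti. {\it Dimension and structure of the Robin harmonic measure on rough domains.} arXiv:2410.23914.

\bibitem[Gri91]{Gr} A. Grigor'yan. {\it The heat equation on noncompact Riemannian manifolds.} Mat. Sb. 182 (1991), 55--87.

\bibitem[GH14]{GH} A. Grigor'yan and J. Hu. {\it Heat kernels and Green functions on metric measure spaces.} Canad. J. Math. 66 (2014), 641--699.

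\bibitem[HK00]{HK} P. Haj{\l}asz and P. Koskela. {\it Sobolev met Poincar\'e.} Mem. Amer. Math. Soc. 145 (2000), no. 688.

\bibitem[HL11]{HL} Q. Han and F. Lin. {\it Elliptic partial differential equations.} Second edition, Courant Lecture Notes 1, Amer. Math. Soc., 2011.

\bibitem[HMT10]{HMT} S. Hofmann, M. Mitrea and M. Taylor. {\it Singular integrals and elliptic boundary problems on regular Semmes--Kenig--Toro domains.} Int. Math. Res. Not. (2010), no. 14, 2567--2865.

\bibitem[MP25]{MP} S. Mayboroda and A. Pacati. {\it Robin harmonic measure with a variable permeability parameter.} arXiv:2510.22354.

\bibitem[Maz11]{Maz} V. Maz'ya. {\it Sobolev spaces with applications to elliptic partial differential equations.} Grundlehren Math. Wiss. 342, Springer, 2011.

\bibitem[MZ77]{MZ} N. G. Meyers and W. P. Ziemer. {\it Integral inequalities of Poincar\'e and Wirtinger type for BV functions.} Amer. J. Math. 99 (1977), 1345--1360.

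\bibitem[Mos61]{Mo} J. Moser. {\it On Harnack's theorem for elliptic differential equations.} Comm. Pure Appl. Math. 14 (1961), 577--591.

\bibitem[SC92]{SC} L. Saloff-Coste. {\it A note on Poincar\'e, Sobolev, and Harnack inequalities.} Int. Math. Res. Not. (1992), no. 2, 27--38.

\bibitem[Sau16]{Sa} M. Sauter. {\it Uniqueness of the approximative trace.} arXiv:1607.07109.

\bibitem[WYY25]{WYY} J. Wang, D. Yang and S. Yang. {\it Robin problems of elliptic equations on rough domains: H\"older regularity, Green's functions, and harmonic measures.} arXiv:2509.23073.

\end{thebibliography}
\end{document}
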